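\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hypoelliptic estimates under partial ellipticity]{Semiclassical hypoelliptic estimates with an arbitrary loss of derivatives under partial ellipticity}
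\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a doubly characteristic point with an elliptic quadratic approximation, Parmeggiani and Pravda-Starov reduced semiclassical estimates with a big loss of derivatives to estimates for a finite matrix. We prove that such a reduction exists at every point of the spectrum of the quadratic approximation if and only if the latter is elliptic on its singular space. The matrix then gives the asymptotics of all the small singular values, even when the rescaled spectral parameter grows like a power of $1/h$. We also prove polynomial resolvent bounds in a region of optimal size, which is $h\log(1/h)$ when the Hamilton map is diagonalizable.
\end{abstract}

\maketitle

\section{Introduction}

The decay of the solutions of $(\partial_t+P)u=0$ is governed by the resolvent of $P$. For the non-normal operators of kinetic theory, the size of this resolvent cannot be read off from the spectrum \cite{HSS,TE}. One has to study directly the best constant $c$ in the estimate $\|(P-z)u\|\geq c\|u\|$ as a function of $z$, that is, the pseudospectrum of $P$.

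Near a point where the principal symbol vanishes to second order, the model for $P$ is a quadratic operator $q^w(x,D_x)$. Its spectrum was computed by Sj\"ostrand \cite{S1} when $q$ is elliptic. Hitrik and Pravda-Starov \cite{HP1} treated the forms with $\re q\geq0$ which are only \emph{partially elliptic}, meaning elliptic on a subspace called the singular space. This larger class contains the quadratic Kramers--Fokker--Planck operators with nondegenerate potentials, as well as $-\Delta+iU$ for any nondegenerate real quadratic form $U$. Even for elliptic $q$, the resolvent may grow exponentially away from the spectrum \cite{DSZ,HSV}.

Close to the eigenvalues of the model, the higher Taylor coefficients of the symbol come into play. Parmeggiani and Pravda-Starov \cite{PP} characterized the a priori estimates that hold there when $q$ is elliptic, and left aside the partially elliptic case. Our purpose is to find the exact class of quadratic approximations for which their reduction is possible, to turn their criterion into an asymptotic formula, and to remove the restriction to a fixed eigenvalue.

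\section{Setting of the analysis}\label{setting}

We write $X=(x,\xi)\in\rr^{2n}$, $\langle X\rangle=(1+|X|^2)^{1/2}$, and $\|\cdot\|$ for $L^2$ norms. The class $S(1)$ consists of the smooth functions which are bounded with all their derivatives, uniformly in $0<h\leq1$. Let $P=p^w(x,hD_x;h)$ be the semiclassical Weyl quantization of a symbol such that
\begin{equation}\label{H1}
\partial^\alpha p_0\in L^\infty(\rr^{2n})\ \text{ for }|\alpha|\geq2,\qquad p-p_0\sim\sum_{j\geq1}h^jp_j\ \text{ in }S(1),
\end{equation}
where the $p_j$ do not depend on $h$. We assume that
\begin{equation}\label{H2}
\re p_0\geq0,\qquad p_0(X)=q(X)+\cO(|X|^3)\ \text{ as }X\to0,
\end{equation}
with $q$ a quadratic form. All operators carry their maximal domains in $L^2(\rr^n)$. With $F$ the Hamilton map of $q$ (see the Appendix), put
$$\Sing_k(q)=\rr^{2n}\cap\bigcap_{j=0}^k\Ker\big(\re F(\im F)^j\big).$$
The singular space is $\Sing(q)=\Sing_{2n-1}(q)$. Thus $q$ is partially elliptic exactly when, for some integer $k\geq0$,
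\begin{equation}\label{H3}
X\in\Sing_k(q),\quad q(X)=0\ \Longrightarrow\ X=0.
\end{equation}
Ellipticity is the case $k=0$. Away from the origin, the hypothesis of \cite{PP} is
\begin{equation}\label{H4s}
p_0\in S(1),\qquad \inf_{|X|\geq r}\re p_0(X)>0\ \text{ for all }r>0.
\end{equation}
We only need a weaker condition, which follows from \eqref{H4s} whatever $k$ is: for all $r>0$ and both signs,
\begin{equation}\label{H4}
\inf_{\substack{|X|\geq r\\0<T\leq1}}\Big(\frac{|p_0(X)|}{1+|\nabla p_0(X)|}+\frac1{T^{2k+1}}\int_0^T\re p_0\big(e^{\pm tH_{\im p_0}}X\big)\,dt\Big)>0.
\end{equation}
Here $H_b=\partial_\xi b\cdot\partial_x-\partial_xb\cdot\partial_\xi$. We set
$$\Sigma=p_1(0)+\Spec q^w(x,D_x)$$
and study the estimates
\begin{equation}\label{apriori}
\|(P-hz)u\|\geq c\,h^\nu\|u\|,\qquad u\in\mathscr S(\rr^n),\quad 0<h\leq h_0 .
\end{equation}

Let us recall what is known under \eqref{H4s}. For partially elliptic $q$, Hitrik and Pravda-Starov proved \eqref{apriori} with $\nu=1$ for $z$ in a compact subset of $\cc\setminus\Sigma$ \cite{HP2}, and obtained complete expansions of the eigenvalues of size $\cO(h)$ \cite{HP3}. When $\Sing(q)=\{0\}$, Malkov \cite{M} has recently extended the first result to symbols whose real part may vanish on a larger compact set. He uses a fixed-time averaging condition in the spirit of \cite{HHS}; his global hypotheses and \eqref{H4} are not comparable.

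Viola \cite{V1,V2} obtained the bound $\|(P-hz)^{-1}\|=\cO(h^{-1-\rho})$, $\rho>0$, for $z$ not too close to $\Sigma$ in discs of radius $o((\log h^{-1})^{1/n})$. For a non-elliptic $q$ with $\Sing(q)=\{0\}$, his radius is a small multiple of $(\log\log h^{-1})^{1/n}$.

Finally, let $q$ be elliptic and $z=z_0+h^{1/2}z_1+\cdots$, with $z_0\in\Sigma$ fixed. The main theorem of \cite{PP} states that \eqref{apriori} holds with $\nu=1+N_0/2$, $N_0\geq1$ an integer, if and only if an explicit matrix of size $\dim\Ker(q^w+p_1(0)-z_0)$ satisfies the same estimate. Its proof adapts the Grushin reduction of Parenti and Parmeggiani \cite{PaP}.

Ellipticity enters that proof because the partial inverse of $q^w+p_1(0)-z_0$ has to gain two powers of $\langle X\rangle$ in order to absorb the cubic part of $p_0$. This gain is not available here. We show instead that the singular vectors of $P-hz$ with small singular values are concentrated near the origin of phase space, so that the symbol may be Taylor expanded when acting on them. The concentration comes from a transport inequality for the wave packet transform. Conjugating an operator with this transform to get a transport equation is a known technique, see Tataru \cite{T}. The averaging of $\re p_0$ along the flow of $H_{\im p_0}$ is taken from \cite{HHS,HP2}, and the use of short times to reach subelliptic estimates from Sj\"ostrand \cite{S2}. The formula for the matrix is that of \cite{PP}, with kernels replaced by spaces of singular vectors.

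The results are stated in Section~\ref{statement} and illustrated in Section~\ref{cases}. Sections~\ref{proof1}, \ref{proof2} and~\ref{proof3} contain the proofs. The Appendix lists the facts about quadratic operators that we quote.

\section{Statement of the main results}\label{statement}

The singular values of a closed operator, or of a matrix, are numbered in increasing order:
$$s_j(A)=\inf_{\substack{V\subset D(A)\\\dim V=j}}\ \max_{\substack{u\in V\\\|u\|=1}}\|Au\|.$$
Thus \eqref{apriori} means $s_1(P-hz)\geq ch^\nu$. We attach two scales to a complex number $z$:
$$\mu(z)=1+(\re z)_++|z|^{\frac1{2k+1}},\qquad\lambda(z)=\mu(z)^{k+\frac12}.$$
Let $z_0\in\cc$ and $0<\kappa\leq\mu(z_0)$. With $|A|=(A^*A)^{1/2}$, define
$$Q=q^w(x,D_x)+p_1(0)-z_0,\qquad V_1=\Ran 1_{[0,\kappa]}(|Q|),\qquad V_2=\Ran1_{[0,\kappa]}(|Q^*|).$$
The operator $Q$ is a bijection from $D(Q)\cap V_1^\perp$ onto $V_2^\perp$. Let $S$ be its inverse, extended by zero on $V_2$, so that $\|S\|\leq1/\kappa$. Under \eqref{H3}, we shall see that $V_1$ and $V_2$ are subspaces of $\mathscr S(\rr^n)$ of the same dimension $d\leq C\lambda(z_0)^{2n}$, and that $S$ preserves $\mathscr S(\rr^n)$. Let $(\phi_m)$ and $(\psi_l)$ be orthonormal bases of $V_1$ and $V_2$. If $z_0$ is fixed and $\kappa$ is small, then $V_1=\Ker Q$ and $V_2=\Ker Q^*$, as in \cite{PP}.

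Given $N\geq1$ and $z_1,\dots,z_N\in\cc$, set
$$z=\sum_{j=0}^Nh^{j/2}z_j,\qquad\tilde a_j(X)=\sum_{2l+|\alpha|=j+2}\frac{p_l^{(\alpha)}(0)}{\alpha!}X^\alpha,\qquad a_j=\tilde a_j-z_j.$$
Writing $a_j^w=a_j^w(x,D_x)$, we define the $d\times d$ matrix
\begin{equation}\label{EN}
E_N=\sum_{j=0}^Nh^{1+\frac j2}A_j,
\end{equation}
where $(A_0)_{l,m}=-(Q\phi_m,\psi_l)$ and, for $j\geq1$,
$$(A_j)_{l,m}=\sum_{i=1}^j(-1)^i\sum_{\substack{j_1+\dots+j_i=j\\j_1,\dots,j_i\geq1}}\big(a_{j_1}^wSa_{j_2}^wS\cdots Sa_{j_i}^w\phi_m,\psi_l\big).$$

\begin{theorem}\label{th1}
Assume \eqref{H1}, \eqref{H2}, \eqref{H3} and \eqref{H4}, and let $N\geq1$. There exist $C,\eps_0>0$ with the following property. Suppose that $h\in(0,1]$, $z_0,\dots,z_N\in\cc$, $0<\kappa\leq\mu(z_0)$ and $0<\eps\leq\eps_0$ satisfy
\begin{equation}\label{small}
h^{1/2}\lambda(z_0)^3\leq\kappa\eps,\qquad h^{j/2}|z_j|\leq\kappa\eps^j\quad(1\leq j\leq N).
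\end{equation}
Then $P-hz$ is Fredholm of index $0$, and
\begin{gather}
|s_j(P-hz)-s_j(E_N)|\leq C\eps\,s_j(E_N)+Ch\kappa\eps^{N+1},\qquad1\leq j\leq d,\label{main1}\\
s_{d+1}(P-hz)\geq(1-C\eps)h\kappa.\label{main2}
\end{gather}
\end{theorem}

All the parameters may depend on $h$. Two choices of them give the following criterion.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{th1}, the estimate \eqref{apriori} holds uniformly over a set of parameters if and only if
$$|E_Nv|\geq c'h^\nu|v|,\qquad v\in\cc^d,\quad 0<h\leq h_0',$$
holds uniformly over that set, in each of the following situations.
\begin{itemize}
\item[(i)] The point $z_0\in\Sigma$ is fixed, $V_1=\Ker Q$, $V_2=\Ker Q^*$, the numbers $z_1,\dots,z_N$ are bounded, and $\nu<(N+3)/2$ is real. In this case, for $j\leq d$,
\begin{equation}\label{asym}
s_j(P-hz)=\big(1+\cO(h^{1/2})\big)s_j(E_N)+\cO\big(h^{\frac{N+3}2}\big).
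\end{equation}
\item[(ii)] We have $z_1=\dots=z_N=0$ and $\kappa=\mu(z)\leq h^{-\frac1{6k+1}+\delta}$, where $\delta>0$ and $1\leq\nu\leq N\delta/2$.
\end{itemize}
\end{corollary}

Indeed, one takes $\eps=\cO(h^{1/2})$ in (i) and $\eps=h^{\delta/2}$ in (ii). If $d=0$ in (ii), the condition on $E_N$ is void and \eqref{main2} applies.

The main theorem of \cite{PP} is case (i) with $k=0$, $N=N_0$ and $\nu=1+N_0/2$, under \eqref{H4s}. The further terms kept there in $hz$ and in the matrix are $\cO(h^{(N_0+3)/2})$ and have no effect. For elliptic $q$, Theorem~\ref{th1} with $\kappa=\mu(z)$ applies in a fixed disc $|hz|\leq c$.

We do not claim that the exponent $1/(6k+1)$ is optimal when $k\geq1$. With a larger matrix, one can in any case reach all the regions
$$|hz|\leq h^\delta,\qquad\re(hz)\leq h^{\frac{2k}{2k+1}+\delta},\qquad\delta>0.$$

\begin{proposition}\label{galerkin}
Under the same assumptions, let $0<\delta<1$ and $\nu\geq1$. Let $B_N$ be the restriction of $\sum_{j=0}^Nh^{1+j/2}\tilde a_j^w-hz$ to the span of the Hermite functions of degree at most $h^{-1+\delta/2}$. If $N$ is large enough then, uniformly for $h\lambda(z)^2\leq h^\delta$,
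$$\min\big(s_1(P-hz),h\big)=\min\big(s_1(B_N),h\big)+\cO(h^{\nu+1}).$$
\end{proposition}

One would like to drop the assumption on $q$ altogether. The next result shows that this is impossible. A reduction to a $d\times d$ matrix rests on a Grushin problem whose well-posedness gives $h\|u\|\leq C\|(P-hz_0)u\|$ on a subspace of codimension $d$, and hence $s_{d+1}(P-hz_0)\geq h/C$.

\begin{theorem}\label{th2}
Assume \eqref{H1}, \eqref{H2} and \eqref{H4s}. The following are equivalent.
\begin{itemize}
\item[(i)] The form $q$ is partially elliptic.
\item[(ii)] For every $z_0\in\Sigma$ there is $d$ such that $\liminf_{h\to0}h^{-1}s_{d+1}(P-hz_0)>0$.
\end{itemize}
If {\rm(i)} fails, there is $z_0\in\Sigma$ such that $s_j(P-hz_0)=o(h)$ for every $j$.
\end{theorem}

Our last result says how far from the origin \eqref{apriori} holds for some $\nu$, with no condition on the higher Taylor coefficients. Let $\ell+1$ be the size of the largest Jordan block of $F$, and put, for $z\notin\Sigma$,
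$$\Delta(z)=\min\big(1,\operatorname{dist}(z,\Sigma)\big),\qquad\omega(z)=\langle z\rangle\Big(1+\ell\log\frac{\langle z\rangle}{\Delta(z)}\Big).$$

\begin{theorem}\label{th3}
Assume \eqref{H1}, \eqref{H2}, \eqref{H3} and \eqref{H4}. For any $C_0>0$ and $0<\gamma<1/(2+6\ell)$, there exist $C,h_0>0$ such that $P-hz$ is invertible and
$$\|(P-hz)^{-1}\|\leq\frac{e^{C\omega(z)}}{h\,\Delta(z)}$$
whenever $0<h\leq h_0$, $\Delta(z)\geq h^\gamma$ and $\omega(z)\leq C_0\log(1/h)$.
\end{theorem}

For diagonalizable $F$, this is a polynomial bound for $|z|\leq C_0\log h^{-1}$ and $\Delta(z)\geq h^\gamma$, with any $C_0$ and any $\gamma<1/2$. For general $F$, it is a polynomial bound for $|z|\leq C_0\log h^{-1}/\log\log h^{-1}$ and $\Delta(z)\geq(\log h^{-1})^{-C_0}$. Under this last condition on $\Delta(z)$, the bound $\cO(h^{-1-\rho})$ holds in small multiples of these discs. We show in Section~\ref{optimal} that neither radius can be improved in general.

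\section{Some study cases}\label{cases}

\subsection{Schr\"odinger operators with complex potentials}
Let $P=h^2|D_x|^2+U_1+iU_2$, where $U_1\geq0$ and $U_2$ are real, vanish to second order at $0$, and have bounded derivatives of all orders $\geq2$. Assume that $U_1''(0)+iU_2''(0)$ is invertible and that $U_1+|U_2|+|\nabla U_2|$ has a positive lower bound outside each neighborhood of $0$. Then $\Sing_1(q)=\{0\}$. The integral in \eqref{H4} is
$$\int_0^T\big(|\xi\mp t\nabla U_2|^2+U_1\big)dt\geq cT^3\big(|\xi|^2+|\nabla U_2|^2+U_1\big).$$
Where the last bracket is small and $|X|\geq r$, the gradient of $p_0$ is bounded and $|U_2|$ is bounded from below. So our results apply with $k=1$. This includes a purely imaginary potential at a saddle point, where $q$ is not elliptic.

\subsection{Simple eigenvalues}
In Corollary~\ref{cor}(i), suppose that $d=1$ and $(\phi_1,\psi_1)\neq0$. Then $A_j-(\phi_1,\psi_1)z_j$ depends only on $z_1,\dots,z_{j-1}$, so that the equations $A_j=0$ determine successively numbers $\tilde z_1,\tilde z_2,\dots$. If $z_j=\tilde z_j$ for $1\leq j<N$ and $z_N\neq\tilde z_N$ is fixed, \eqref{asym} yields
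$$\|(P-hz)^{-1}\|=\frac{1+\cO(h^{1/2})}{|(\phi_1,\psi_1)|\,|z_N-\tilde z_N|}\,h^{-1-\frac N2}.$$
For elliptic $q$, the upper bound $\cO(h^{-1-N/2})$ is in \cite{PP}.

\subsection{Optimality of the region in Theorem~\ref{th3}}\label{optimal}
Take $n=2$, $\beta\in\{1,2\}$, $\zeta_j=(x_j+i\xi_j)/\sqrt2$, and
$$q=\beta|\zeta_1|^2+|\zeta_2|^2+\beta\zeta_1\overline{\zeta_2},\qquad p=\chi q+1-\chi-h\frac{\beta+1}2,$$
where $\chi\in C_0^\infty(\rr^{2n};[0,1])$ equals $1$ near $0$. The form $\re q$ is positive definite and \eqref{H4s} holds. In the Bargmann representation,
$$Q=\beta y_1\partial_{y_1}+y_2\partial_{y_2}+\beta y_2\partial_{y_1}-z_0 .$$
Hence $\Sigma=\nn$, with $\ell=0$ for $\beta=2$ and $\ell=1$ for $\beta=1$. The effect of a Jordan block on a quadratic resolvent was pointed out in \cite{HSV}.

Let $z=z_0=m-\frac12$ with $m\in\nn$. On homogeneous polynomials of degree $m$ the matrix of $Q$ is bidiagonal, and the coefficient of $y_2^m$ in $Q^{-1}y_1^m$ has modulus
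$$\beta^mm!\prod_{j=0}^m\Big((\beta-1)j+\frac12\Big)^{-1}.$$
The monomials are orthogonal and $\|y_1^m\|=\|y_2^m\|$. Therefore $s_1(Q)\leq(m+1)2^{-m}$ if $\beta=2$, and $s_1(Q)\leq1/m!$ if $\beta=1$. Since $A_j=0$ for $j\geq1$, Theorem~\ref{th1} gives in both cases
$$s_1(P-hz)\leq Che^{-c\,\omega(z)}+\cO(h^\infty),\qquad m\leq(\log h^{-1})^2.$$
Thus there is no polynomial resolvent bound if $\omega(z)/\log h^{-1}\to\infty$ in this range, although $\Delta(z)=1/2$.

\subsection{Failure of any criterion by Taylor coefficients}
Without partial ellipticity, even the full Taylor series of the symbol may not decide whether \eqref{apriori} holds. Let $0\leq f\leq1$ be smooth, flat at $0$, positive elsewhere, and equal to $1$ for $|X|\geq1$. The operators $P_\theta=e^{i\theta}f^w(x,hD_x)$, $\theta\in\{0,\pi/4\}$, satisfy \eqref{H1}, \eqref{H2} and \eqref{H4s}, and all their Taylor coefficients vanish. Take $z=h^{1/2}$. Since $f^w$ is selfadjoint, $P_{\pi/4}$ satisfies \eqref{apriori} with $\nu=3/2$.

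Let $e_j(h)$ be the min-max values of $P_0$. They are continuous in $h$, and testing on rescaled Hermite functions gives $e_j(h)\leq C_jh^2$. As $P_0-1$ is compact, $e_j(h)\to1$ when $j\to\infty$. Given $h_1<1$, choose $j$ with $e_j(h_1)>h_1^{3/2}$. Then $e_j(h)=h^{3/2}$ for some $h<h_1$, and this number is an eigenvalue. So $P_0$ violates \eqref{apriori} for every $\nu$.

\section{Proof of Theorem~\ref{th1}}\label{proof1}

After a unitary dilation, $h^{-1}(P-hz)$ becomes
$$\cP_z=h^{-1}p^w(h^{1/2}x,h^{1/2}D_x;h)-z.$$
From now on we use the Weyl quantization with parameter $1$. Up to a symbol bounded in $S(1)$, the symbol of $\cP_z$ is $g-z$, where
$$g(X)=g_1(X)+ig_2(X)=h^{-1}p_0(h^{1/2}X)$$
and $g_1,g_2$ are real. The derivatives of $g$ of order $\geq2$ are bounded uniformly in $h$. Hence $|\nabla g|\leq C|X|$ and, since $g_1\geq0$, $|\nabla g_1|\leq Cg_1^{1/2}$. Taylor's formula gives
\begin{equation}\label{taylor}
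\cP_z=\sum_{j=0}^Nh^{j/2}\tilde a_j^w-z+R_N^w,\qquad|\partial^\alpha R_N(X)|\leq C_\alpha h^{\frac{N+1}2}\langle X\rangle^{N+3}.
\end{equation}

\subsection{Damping or ellipticity}

\begin{lemma}\label{dich}
There is $c>0$ such that, for all $Y\in\rr^{2n}$ and $0<T\leq1$, at least one of the following holds, with $\varrho=\min(|Y|,1)$:
\begin{align*}
&{\rm(a)}\quad\int_0^T\re p_0\big(e^{tH_{\im p_0}}Y\big)dt\geq cT^{2k+1}\varrho^2,\\
&{\rm(b)}\quad|p_0(Y)|\geq c\varrho\big(\varrho+|\nabla p_0(Y)|\big).
\end{align*}
The same is true with $\overline{p_0}$, $q$ or $\overline q$ in place of $p_0$. If $\Sing_k(q)=\{0\}$, then {\rm(a)} holds for all small $Y$.
\end{lemma}

\begin{proof}
Write $\re q(Y)=|GY|^2$, where $G$ is a real matrix with the same kernel as $\re F$. The function $\re q(e^{tH_{\im q}}Y)=|Ge^{2t\im F}Y|^2$ is $\cO(t^{2k+1})$ if and only if $Y\in\Sing_k(q)$. By \eqref{H3}, the quadratic forms $q$ and $H_{\im q}^j\re q$, $0\leq j\leq2k$, have no common real zero other than $0$.

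For $0<|Y|\leq1$ put $f_Y(t)=|Y|^{-2}\re p_0(e^{tH_{\im p_0}}Y)\geq0$. Since
$$H_{\im p_0}^j\re p_0(Y)=H_{\im q}^j\re q(Y)+\cO(|Y|^3),$$
these functions are bounded in $C^{2k+1}([0,1])$, and there are $r,c_1>0$ such that
$$|Y|^{-2}|p_0(Y)|+\sum_{j\leq2k}|f_Y^{(j)}(0)|\geq2c_1,\qquad0<|Y|\leq r.$$
The first term can be omitted if $\Sing_k(q)=\{0\}$. If that term is at least $c_1$, we have (b). If the sum over $j$ is at least $c_1$, Taylor's formula and the equivalence of norms on polynomials of degree $\leq2k$ give
$$\int_0^Tf_Y\,dt=\int_0^T|f_Y|\,dt\geq c_2\sum_{j\leq2k}|f_Y^{(j)}(0)|T^{j+1}-CT^{2k+2}.$$
This proves (a) for small $T$, and then for all $T\leq1$ because the integral increases with $T$. For $|Y|\geq r$ the alternative follows from \eqref{H4}, and in the case of $q$ from homogeneity. Complex conjugation only reverses the flow.
\end{proof}

\subsection{A weighted estimate}
Let $(T_X\varphi)(y)=e^{i\xi\cdot(y-x)}\varphi(y-x)$ and $\varphi_0(y)=\pi^{-n/4}e^{-|y|^2/2}$. The wave packet transform
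$$\tilde u(X)=(2\pi)^{-n/2}(u,T_X\varphi_0)$$
is an isometry from $L^2(\rr^n)$ into $L^2(\rr^{2n})$, and $\tilde u$ is smooth. If $\varphi$ stays in a bounded subset of $\mathscr S(\rr^n)$, the identity $(u,T_X\varphi)=(\tilde u,\widetilde{T_X\varphi})$ gives
\begin{equation}\label{sharp}
|(u,T_X\varphi)|\leq u^\sharp(X):=(K*|\tilde u|)(X),
\end{equation}
where $K\geq0$ is rapidly decreasing and depends only on that subset.

For $s\geq0$ and $\lambda,R\geq1$, we put
$$\Lambda(X)=\min\big(\langle X/\lambda\rangle^s,R\big),\qquad\|u\|_s=\|\langle X/\lambda\rangle^s\tilde u\|.$$
The inequalities of Peetre and Young give $\|\Lambda u^\sharp\|\leq C_s\|\Lambda\tilde u\|$, uniformly in $\lambda$ and $R$. For a symbol $b$ we have
\begin{equation}\label{cov}
(b^wu,T_X\varphi_0)=\big(u,T_X\,\overline b(X+\cdot)^w\varphi_0\big).
\end{equation}
If $b$ and all its derivatives are $\cO(\langle X\rangle^t)$, $t\geq0$, then $\langle X\rangle^{-t}\overline b(X+\cdot)^w\varphi_0$ is bounded in $\mathscr S(\rr^n)$. Consequently
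\begin{equation}\label{cont}
\|b^wu\|_s\leq C\lambda^t\|u\|_{s+t}.
\end{equation}

\begin{lemma}\label{pointwise}
For $u\in D(\cP_z)$ and $f=\cP_zu$, we have on $\rr^{2n}$, with $C$ and $K$ independent of $h$ and $z$,
\begin{gather}
|g-z|\,|\tilde u|\leq|\tilde f|+C(1+|\nabla g|)u^\sharp,\label{ell}\\
(H_{g_2}+g_1)|\tilde u|^2\leq2|\tilde f||\tilde u|+(2\re z+1)|\tilde u|^2+C(u^\sharp)^2.\label{transport}
\end{gather}
\end{lemma}

\begin{proof}
As a function of $Y$, the remainder $g(X+Y)-g(X)-\nabla g(X)\cdot Y$ is $\cO(\langle Y\rangle^2)$ with all its derivatives, uniformly in $X$ and $h$. By \eqref{sharp} and \eqref{cov},
$$\tilde f=(g-z)\tilde u+\partial_xg\cdot U'+\partial_\xi g\cdot U''+\cO(u^\sharp),$$
where $U'=(2\pi)^{-n/2}(u,T_Xy\varphi_0)$ and $U''=(2\pi)^{-n/2}(u,T_XD_y\varphi_0)$ are $\cO(u^\sharp)$. This proves \eqref{ell}.

Differentiating the definition of $\tilde u$ shows that $U'=i\partial_\xi\tilde u$ and $U''=(-i\partial_x-\xi)\tilde u$. We use these expressions in the terms containing $g_2$, and the bound $|\nabla g_1|\leq Cg_1^{1/2}$ in the others:
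$$\tilde f=\big(H_{g_2}+g_1+i(g_2-\xi\cdot\partial_\xi g_2)-z\big)\tilde u+\cO\big((1+g_1^{1/2})u^\sharp\big).$$
Multiply by $2\overline{\tilde u}$ and take real parts. The error is at most $(1+g_1)|\tilde u|^2+C(u^\sharp)^2$, which gives \eqref{transport}.
\end{proof}

\begin{proposition}\label{weighted}
For each $s\geq0$ there are $c_s,C_s>0$ such that the following holds. Let $\mu\geq1$, $\lambda=\mu^{k+1/2}$, and assume that
\begin{equation}\label{range}
h\lambda^2\leq c_s,\qquad\re z\leq2\mu,\qquad|z|\leq2\lambda^2.
\end{equation}
Then for $A\in\{\cP_z,\cP_z^*\}$, $u\in D(A)$, $f=Au$ and all $R\geq1$,
\begin{equation}\label{west}
\|\Lambda\tilde u\|\leq\frac1{8\mu}\|\Lambda\tilde f\|+C_s\|1_{\{|X|\leq C_s\lambda\}}\tilde u\|.
\end{equation}
\end{proposition}

\begin{proof}
The adjoint has the conjugate symbol (see the Appendix), so it suffices to treat $A=\cP_z$. All the norms below are finite because $\Lambda$ is bounded.

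The flow $\Theta_t=e^{tH_{g_2}}$ preserves Lebesgue measure and satisfies $|\Theta_tX|\leq e^{C|t|}|X|$. Put $T=\theta/\mu$, with $\theta\in(0,1]$ so small, depending on $s$, that $\Lambda^2\circ\Theta_t\leq2\Lambda^2$ for $|t|\leq T$. Set
$$I(X)=\int_0^Tg_1(\Theta_tX)\,dt,\qquad J=2|\tilde f||\tilde u|+5\mu|\tilde u|^2+C(u^\sharp)^2.$$
Since $g_1\geq0$, integrating \eqref{transport} along the flow gives
$$|\tilde u(\Theta_TX)|^2\leq e^{-I(X)}|\tilde u(X)|^2+\int_0^TJ(\Theta_tX)\,dt.$$
We multiply by $\Lambda^2(\Theta_TX)$, integrate in $X$, and use $2|\tilde f||\tilde u|\leq\mu^{-1}|\tilde f|^2+\mu|\tilde u|^2$. This yields
\begin{equation}\label{step}
\|\Lambda\tilde u\|^2\leq2\int e^{-I}\Lambda^2|\tilde u|^2dX+\frac{2\theta}{\mu^2}\|\Lambda\tilde f\|^2+C\theta\|\Lambda\tilde u\|^2,
\end{equation}
where $C$ depends on $s$ but not on $\theta$.

Let $L$ be large, and assume that $h\lambda^2\leq L^{-2}$. For $|X|\geq L\lambda$, apply Lemma~\ref{dich} at $Y=h^{1/2}X$, where $\varrho\geq h^{1/2}L\lambda$. In case (a),
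$$I(X)\geq cT^{2k+1}L^2\lambda^2=c\,\theta^{2k+1}L^2.$$
In case (b), $|g|\geq cL\lambda(L\lambda+|\nabla g|)$ at $X$. As $|z|\leq2\lambda^2$, the same lower bound holds for $2|g-z|$ when $L$ is large. Then \eqref{ell} and $\lambda^2\geq\mu$ give
$$|\tilde u(X)|\leq CL^{-1}\big(\mu^{-1}|\tilde f(X)|+u^\sharp(X)\big).$$
Inserting these two bounds in \eqref{step}, we obtain
\begin{multline*}
\|\Lambda\tilde u\|^2\leq2\langle L\rangle^{2s}\|1_{\{|X|\leq L\lambda\}}\tilde u\|^2+\frac{2\theta+CL^{-2}}{\mu^2}\|\Lambda\tilde f\|^2\\
+\big(2e^{-c\theta^{2k+1}L^2}+CL^{-2}+C\theta\big)\|\Lambda\tilde u\|^2.
\end{multline*}
It remains to choose $\theta$ small and then $L$ large.
\end{proof}

\begin{remark}
Suppose that $\Sing_k(q)=\{0\}$. The same proof shows that, for $C$ large,
$$h|z|^{\frac1{2k+1}}\|u\|\leq C\|(P-hz)u\|\quad\text{if}\quad C\leq|z|\leq\frac1{Ch},\quad\re z\leq\frac1C|z|^{\frac1{2k+1}}.$$
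In the present setting, this is the subelliptic estimate of \cite[Theorem~1.2]{HP3} without the assumption, made there, that $p_0-q$ takes its values near $0$ in a sector of the right half-plane. Indeed, case (b) is now needed only for $|Y|\geq r$, where $|g|\geq ch^{-1/2}(h^{-1/2}+|\nabla g|)$. So $|z|\leq2\lambda^2$ may be replaced in \eqref{range} by $|z|\leq c/(2h)$. Take $s=0$ and $\lambda^2=\eta|z|$, with $\eta>0$ so small that $|g|\leq|z|/2$ on the ball appearing in \eqref{west}. By \eqref{ell}, the last term of \eqref{west} is then $\cO(|z|^{-1}\|f\|+|z|^{-1/2}\|u\|)$, and the claim follows.
\end{remark}

\subsection{Concentration of the singular vectors}
Let $\cL(A)=\Ran1_{[0,4\mu]}(|A|)$.

\begin{lemma}\label{local}
Assume \eqref{range}, with $c_s$ small enough, and let $A\in\{\cP_z,\cP_z^*\}$. Then $A$ is Fredholm of index $0$, $\dim\cL(A)\leq C\lambda^{2n}$, and
\begin{equation}\label{conc}
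\|u\|_s\leq2C_s\|u\|,\qquad u\in\cL(A).
\end{equation}
\end{lemma}

\begin{proof}
On $\cL(A)$, \eqref{west} with $s=0$ gives $\|u\|\leq C\|1_{\{|X|\leq C\lambda\}}\tilde u\|$. For any orthonormal family $(u_j)$, Bessel's inequality gives $\sum_j|\tilde u_j(X)|^2\leq(2\pi)^{-n}$. The bound on the dimension follows. As it holds for both $A$ and $A^*$, the operator $A$ is Fredholm.

Integrating \eqref{transport} over $\rr^{2n}$ for $u\in\mathscr S(\rr^n)$ shows that $\cP_z$ and $\cP_z^*$ are bounded from below at $z=-C$, for a large constant $C$. So $\cP_{-C}$ is invertible. For computing the index we may assume that $\mu\geq C$, after decreasing $c_s$. The set of $z$ in \eqref{range} is then convex and contains $-C$, so the index is zero.

Let $B$ be the supremum of $\|\Lambda\tilde u\|$ over the unit vectors in $\cL(A)\cup\cL(A^*)$; it is at most $R$. By the polar decomposition, $A$ maps $\cL(A)$ into $\cL(A^*)$ with norm at most $4\mu$, and similarly for $A^*$. Hence \eqref{west} gives $B\leq B/2+C_s$. Letting $R\to\infty$, we get \eqref{conc}.
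\end{proof}

\subsection{Reduction to the matrix}
We now take $\mu=\mu(z_0)$ and $\lambda=\lambda(z_0)$. The operator $Q$ is the operator $\cP_{z_0}$ attached to the symbol $q+hp_1(0)$, and it does not depend on $h$. Proposition~\ref{weighted} and Lemma~\ref{local} therefore apply to $Q$ for every $s$, with no smallness condition. This proves the assertions on $V_1$ and $V_2$ made in Section~\ref{statement}.

Let $\Pi_1,\Pi_2$ be the orthogonal projections onto $V_1,V_2$. We have $QS=1-\Pi_2$, and $SQ=1-\Pi_1$ and $\Pi_2Q=Q\Pi_1$ on $D(Q)$. Applying \eqref{west} to $Sf$, and \eqref{conc} to $\Pi_2f$, we find
\begin{equation}\label{Sbound}
\|Sf\|_s\leq\frac1{8\mu}\|(1-\Pi_2)f\|_s+C_s\|Sf\|\leq\frac{C}\kappa\|f\|_s.
\end{equation}
In particular $S$ preserves $\mathscr S(\rr^n)$.

Since $\kappa\leq\mu\leq\lambda^2$, the assumption \eqref{small} with $\eps_0\leq1/2$ implies
$$h^{1/2}\lambda\leq\eps,\qquad h^{j/2}\lambda^{j+2}\leq\kappa\eps^j\quad(j\geq1),\qquad|z-z_0|\leq\kappa.$$
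So, if $\eps_0$ is small, \eqref{range} holds for all the integers $s\leq(N+1)(N+3)$, which are the only ones we use. Write
$$\cP_z=Q+W,\qquad W=\sum_{j=1}^Nh^{j/2}a_j^w+R_N^w.$$
By \eqref{taylor} and \eqref{cont},
\begin{equation}\label{Wbound}
\|h^{j/2}a_j^wu\|_s\leq C\kappa\eps^j\|u\|_{s+N+3},\qquad\|R_N^wu\|_s\leq C\kappa\eps^{N+1}\|u\|_{s+N+3}.
\end{equation}
Define $\cE:V_1\to V_2$ by
$$\cE v=Qv+\Pi_2W\sum_{i=0}^{N-1}(-SW)^iv.$$
When $W$ is expanded, the terms in $h^{j/2}$ with $j\leq N$ make up the matrix $-h^{-1}E_N$. By \eqref{conc}, \eqref{Sbound} and \eqref{Wbound}, the other terms have norm $\cO(\kappa\eps^{N+1})$. It is thus enough to compare
$$e_j=s_j(\cE)\quad\text{and}\quad s_j=s_j(\cP_z).$$
The same bounds show that $e_j\leq(1+C\eps)\kappa$ for $j\leq d$.

\medskip\noindent\emph{Upper bound.} For $v\in V_1$, let $u=\sum_{i=0}^N(-SW)^iv\in\mathscr S(\rr^n)$. Then $\Pi_1u=v$, so $\|u\|\geq\|v\|$. From $QS=1-\Pi_2$ we get
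$$\cP_zu=\cE v+W(-SW)^Nv.$$
The last term has norm $\cO(\kappa\eps^{N+1})\|v\|$. By the definition of singular values,
\begin{equation}\label{upper}
s_j\leq e_j+C\kappa\eps^{N+1},\qquad j\leq d.
\end{equation}

\medskip\noindent\emph{Lower bound.} Let $j$ be such that $s_j\leq2\kappa$; by \eqref{upper} this includes all $j\leq d$. There is a subspace $\cL_j\subset\cL(\cP_z)$ of dimension $j$ on which $\|\cP_zu\|\leq s_j\|u\|$. Take a unit vector $u\in\cL_j$, and put $f=\cP_zu$ and $v=\Pi_1u$. Since $f\in\cL(\cP_z^*)$, Lemma~\ref{local} gives
$$\|u\|_s\leq C,\qquad\|f\|_s\leq Cs_j.$$
In particular $u\in D(Q)$. Applying $S$ to $Qu+Wu=f$, we get $u=v+Sf-SWu$. This implies first
\begin{equation}\label{low1}
\kappa\|u-v\|\leq\|(1-\Pi_2)f\|+C\kappa\eps,
\end{equation}
and next, by iteration,
$$u=\sum_{i=0}^{N-1}(-SW)^i(v+Sf)+(-SW)^Nu.$$
Substituting this in $\Pi_2f=Qv+\Pi_2Wu$, we obtain
\begin{equation}\label{low2}
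\|\cE v\|\leq\|\Pi_2f\|+C\eps s_j+C\kappa\eps^{N+1}.
\end{equation}

If $j\leq d$, choose $u$ so that $v$ is orthogonal to the first $j-1$ eigenvectors of $\cE^*\cE$. Then $\|\cE v\|\geq e_j\|v\|$. From \eqref{low2}, and from \eqref{low1} multiplied by $e_j/\kappa\leq1+C\eps$, we get
\begin{align*}
e_j\|v\|&\leq\|\Pi_2f\|+C\eps s_j+C\kappa\eps^{N+1},\\
e_j\|u-v\|&\leq\|(1-\Pi_2)f\|+C\eps(s_j+e_j).
\end{align*}
Both decompositions are orthogonal, so
$$e_j\leq s_j+C\eps(s_j+e_j)+C\kappa\eps^{N+1}.$$
Together with \eqref{upper}, this proves \eqref{main1}. If $s_{d+1}\leq2\kappa$, we may choose $u\in\cL_{d+1}$ with $v=0$, and \eqref{low1} gives \eqref{main2}. Otherwise \eqref{main2} is obvious. Theorem~\ref{th1} is proved. \qed

\subsection{Proof of Proposition~\ref{galerkin}}
Let $\mathsf H=1+|x|^2+|D_x|^2$ and $m=h^{-1+\delta/2}$. Let $\pi$ be the orthogonal projection onto the Hermite functions of degree $\leq m$. Recall that $\|\langle X\rangle^s\tilde u\|$ and $\|\mathsf H^{s/2}u\|$ are equivalent norms. On $\Ran\pi$, \eqref{taylor} gives
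$$\|(h\cP_z-B_N)u\|\leq C(hm)^{\frac{N+3}2}\|u\|\leq Ch^{\nu+1}\|u\|$$
for $N$ large. Hence $hs_1(\cP_z)\leq s_1(B_N)+Ch^{\nu+1}$.

Conversely, assume that $s_1(\cP_z)\leq1$, and let $u$ be a corresponding unit singular vector. For any fixed $s\geq2$ and small $h$, \eqref{conc} with $\lambda=\lambda(z)$ gives
$$\|\mathsf H(1-\pi)u\|\leq Cm(\lambda^2/m)^{s/2}\leq Ch^{-1+\delta s/4}.$$
Moreover $\|\cP_zv\|\leq Ch^{-1}\|\mathsf Hv\|$ for $v\in D(\mathsf H)$, since $|z|\leq1/h$. Taking $s$ large and testing $B_N$ on $\pi u$, we get $s_1(B_N)\leq hs_1(\cP_z)+Ch^{\nu+1}$. \qed

\section{Proof of Theorem~\ref{th2}}\label{proof2}

That (i) implies (ii) follows from \eqref{main2}. For the rest, note that singular values may be computed on the core $\mathscr S(\rr^n)$. Hence, for the operators considered here,
\begin{equation}\label{usc}
A_tu\to Au\ \text{ for all }u\in\mathscr S(\rr^n)\quad\Longrightarrow\quad\limsup s_j(A_t)\leq s_j(A).
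\end{equation}
By \eqref{taylor}, $\cP_{z_0}u\to Qu$ as $h\to0$ for $u\in\mathscr S(\rr^n)$. So it suffices to prove the following result and to take $z_0=p_1(0)+\zeta$.

\begin{proposition}\label{ess}
If $\re q\geq0$ and $q$ is not partially elliptic, there is $\zeta\in\cc$ such that $s_j(q^w-\zeta)=0$ for all $j$.
\end{proposition}

We start with the selfadjoint case.

\begin{lemma}\label{real}
If $b$ is a real quadratic form which is not definite, then the selfadjoint operator $b^w$ has nonempty essential spectrum.
\end{lemma}

\begin{proof}
We must show that the resolvent is not compact. If the group $e^{tH_b}$ is bounded, it is symplectically conjugate to a subgroup of $U(n)$. Then $b=\sum\beta_j(x_j^2+\xi_j^2)$ in suitable symplectic coordinates, where the $\beta_j$ are neither all positive nor all negative. Infinitely many of the eigenvalues $\sum\beta_j(2\alpha_j+1)$, $\alpha\in\nn^n$, counted with multiplicity, lie in some bounded interval.

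If the group is unbounded, consider the unit vectors $u_t=e^{-itb^w}\varphi_0$, whose graph norms are constant. Their Wigner functions are $\pi^{-n}\exp(-|e^{-tH_b}X|^2)$. These are uniformly bounded, and tend to zero locally in measure along a sequence with $\|e^{-tH_b}\|\to\infty$. By Moyal's identity, $u_t$ tends weakly to zero along this sequence. So the domain is not compactly embedded in $L^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ess}]
We claim that some form
$$q_\infty(X',X'')=q'(X')+ib(X''),\qquad(X',X'')\in\rr^{2n'}\times\rr^{2n''},\quad n''\geq1,$$
with $\re q'\geq0$ and $b$ real and not definite, is a limit of forms symplectically equivalent to $q$.

The space $Z=\Sing(q)$ is annihilated by $\re F$ and invariant under $\im F$. Its symplectic orthogonal $Z^\sigma$ is then also invariant under $\im F$, and
\begin{equation}\label{polar}
q(X;Y)=i\sigma(X,\im F\,Y),\qquad X\in\rr^{2n},\ Y\in Z.
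\end{equation}
If $Z$ is symplectic, $Z$ and $Z^\sigma$ are orthogonal for $q$ by \eqref{polar}. We take $q_\infty=q$ and $ib=q|_Z$; the form $b$ is not definite because $q$ is not partially elliptic.

Otherwise $Z_0=Z\cap Z^\sigma$ is a nonzero isotropic subspace, invariant under $\im F$. Choose symplectic coordinates $(X',y,\eta)$ in which $Z_0=\{X'=0,\ \eta=0\}$. By \eqref{polar}, there is a real matrix $B$ such that
$$q(X',y,\eta)=q(X',0,\eta)+i\eta\cdot By.$$
We now use a dilation, as is done for Ornstein--Uhlenbeck operators in \cite{Me}. When $t\to0$,
$$q(X',y/t,t\eta)\longrightarrow q(X',0,0)+i\eta\cdot By.$$
The form $\eta\cdot By$ is not definite, so the claim is proved.

We conclude by induction on $n$. There is $\zeta'$ with $s_1((q')^w-\zeta')=0$. Indeed, we take $\zeta'=0$ if $n'=0$, we take an eigenvalue if $q'$ is partially elliptic, and we use the induction hypothesis otherwise. Let $\tau$ be in the essential spectrum of $b^w$, and $\zeta=\zeta'+i\tau$. Testing on tensor products gives
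$$s_j(q_\infty^w-\zeta)\leq s_1\big((q')^w-\zeta'\big)+s_j(b^w-\tau)=0.$$
Symplectically equivalent forms have unitarily equivalent quantizations. By \eqref{usc}, $s_j(q^w-\zeta)=0$.
\end{proof}

\section{Proof of Theorem~\ref{th3}}\label{proof3}

We use the normal form recalled in the Appendix, and identify $L^2(\rr^n)$ with the space $H_\Phi$ of entire functions $u=\sum u_\alpha y^\alpha$. Then
$$Q=q^w+p_1(0)-z=My\cdot\partial_y-\zeta,\qquad\zeta=z-p_1(0)-\tfrac12\operatorname{tr}M.$$
As in \cite{HSV,V3}, we separate from $u$ its Taylor polynomial $u_{\leq m}=\sum_{|\alpha|\leq m}u_\alpha y^\alpha$. Two further points are needed: $m$ can be taken of order $\langle z\rangle$ whatever $k$ is, and the exponential cost of this truncation is paid only once in the perturbation series.

Comparing $\Phi$ with multiples of $|y|^2$ gives $r_-,r_+>0$ such that
\begin{equation}\label{radial}
C^{-1}\sum_\alpha\alpha!\,r_-^{2|\alpha|}|u_\alpha|^2\leq\|u\|^2\leq C\sum_\alpha\alpha!\,r_+^{2|\alpha|}|u_\alpha|^2.
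\end{equation}

\begin{lemma}\label{ext}
For each $\delta>0$ there is $L>0$ such that, for $z\in\cc$, $m\geq L\langle z\rangle$ and $u\in D(Q)$,
$$\|u\|\leq Le^{\delta|z|}\|Qu\|+2\|u_{\leq m}\|.$$
\end{lemma}

\begin{proof}
We claim that for each $y_0=(y_0',y_0'')\neq0$ there are $\tau\in\cc$ with $|\tau|=\delta$, and $c>0$, such that
\begin{equation}\label{decrease}
\Phi(e^{-t\tau M}y)\leq\Phi(y)\quad(0\leq t\leq1),\qquad\Phi(e^{-\tau M}y)\leq\Phi(y)-c|y|^2
\end{equation}
in a conic neighborhood of $y_0$.

If $y_0'\neq0$, take $\tau=\delta$. For every $y$, the function $t\mapsto\Phi(e^{-tM}y)$ is nonincreasing and real analytic. For $y=y_0$ it is not constant, since $e^{-tM'}y_0'\to0$, so it is strictly decreasing. If $y_0'=0$, take $\tau=\pm i\delta$, with the sign that makes $\tau M''$ positive definite. Then $\partial_t\Phi(e^{-t\tau M}y_0)<0$ on $[0,1]$. In both cases \eqref{decrease} follows by continuity and homogeneity.

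Integration along the flow of $My\cdot\partial_y$ gives
$$u(y)=e^{\tau\zeta}u(e^{-\tau M}y)+\tau\int_0^1e^{t\tau\zeta}(Qu)(e^{-t\tau M}y)\,dt.$$
We cover $\cc^n\setminus\{0\}$ by finitely many of the above cones, multiply by $e^{-\Phi(y)}$, and use \eqref{decrease}. In the norm of $L^2(e^{-2\Phi})$, this gives
$$\|1_{\{|y|\geq R\}}u\|\leq Ce^{\delta|z|}\big(e^{-cR^2}\|u\|+\|Qu\|\big).$$
Choose $R^2=L_1\langle z\rangle$, with $L_1$ so large that the coefficient of $\|u\|$ is at most $1/4$. For $|y|\leq R$, the Cauchy--Schwarz inequality and \eqref{radial} give
$$|u(y)-u_{\leq m}(y)|^2\leq C\|u\|^2\sum_{j>m}\frac{(R/r_-)^{2j}}{j!}\leq C2^{-m}e^{2R^2/r_-^2}\|u\|^2.$$
If $L$ is large, it follows that $\|1_{\{|y|\leq R\}}(u-u_{\leq m})\|\leq\|u\|/4$. The lemma is proved.
\end{proof}

We fix $\delta=1/(4C_0)$ and $m=\lceil L\langle z\rangle\rceil$, and define $\vartheta\in(0,1/4)$ by $2\vartheta=\frac12-\gamma(1+3\ell)$. Let $W_N=\sum_{i=1}^Nh^{i/2}\tilde a_i^w$ and $\Delta=\Delta(z)$.

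\begin{lemma}\label{int}
There is $C_1$ such that, for each $N$, for $h$ small enough depending on $N$, and for $z$ as in Theorem~\ref{th3},
$$\|u_{\leq m}\|\leq C_Ne^{C_1\omega(z)}\big(\Delta^{-1}\|(Q+W_N)u\|+h^{N\vartheta}\|u\|\big)$$
whenever $u$ and $(Q+W_N)u$ belong to $H_\Phi$.
\end{lemma}

\begin{proof}
Put $m'=m+N(N+2)$ and $\eta=\Delta/(2nm')$. Let $r_j=r_-\eta^{t_j}$, where $t_j\in\{0,\dots,\ell\}$ is the position of the index $j$ in its Jordan block of $M$, counted from $0$. For $0\leq l\leq m'$, consider the seminorms
$$|u|_l^2=\sum_{|\alpha|\leq l}\alpha!\,r^{2\alpha}|u_\alpha|^2,\qquad r=(r_1,\dots,r_n).$$
By \eqref{radial},
\begin{equation}\label{compare}
|u|_l\leq C\|u\|,\qquad\|u_{\leq m}\|\leq C^{m+1}\eta^{-\ell m}|u|_m\leq C_Ne^{C_1\omega(z)}|u|_m.
\end{equation}
Here $C_1$ does not depend on $N$, because $(m'/m)^m\leq e^{N(N+2)}$.

The operator $Q$ preserves the degree. Its diagonal part on monomials has eigenvalues in $\Sigma-z$. Each of its at most $n$ off-diagonal terms $M_{j,j+1}y_{j+1}\partial_{y_j}$ has norm at most $m'r_{j+1}/r_j=m'\eta$ for $|\cdot|_l$. Therefore
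$$|u|_l\leq2\Delta^{-1}|Qu|_l,\qquad l\leq m'.$$
Next, $|y_ju|_l+|\partial_{y_j}u|_l\leq C\sqrt{m'}\,\eta^{-\ell}|u|_{l+1}$ for $l<m'$, and $\tilde a_i^w$ is a polynomial of degree at most $i+2$ in $(y,\partial_y)$. For $i\geq1$ we have
$$h^{i/2}\Delta^{-1-\ell(i+2)}\leq\big(h^{1/2}\Delta^{-1-3\ell}\big)^i\leq h^{2\vartheta},$$
while $m'=\cO(\log h^{-1})$. For small $h$ and $l+N+2\leq m'$, it follows that $2\Delta^{-1}|W_Nu|_l\leq h^\vartheta|u|_{l+N+2}$, and so
$$|u|_l\leq2\Delta^{-1}|(Q+W_N)u|_l+h^\vartheta|u|_{l+N+2}.$$
We iterate this $N$ times, starting from $l=m$, and apply \eqref{compare}.
\end{proof}

We can now prove the theorem. Fix $N\geq2$ with $N\vartheta>C_0C_1+1$. Since $|z|\leq C_0\log h^{-1}$, the number $\lambda(z)$ is bounded by a power of $\log h^{-1}$, and Lemma~\ref{local} applies for small $h$. In particular $\cP_z$ has index zero, and it suffices to bound $s_1=s_1(\cP_z)$ from below.

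We may assume that $s_1\leq1$. Let $u\in\cL(\cP_z)$ be a unit vector with $\|\cP_zu\|=s_1$. By \eqref{taylor}, \eqref{cont} and \eqref{conc}, for small $h$,
$$\|Qu\|\leq s_1+h^{1/3},\qquad\|(Q+W_N)u\|\leq s_1+h^{N/2}.$$
As $\Delta^{-1}h^{N/2}\leq h^{N\vartheta}$, Lemmas~\ref{ext} and~\ref{int} give
$$1\leq Le^{\delta|z|}(s_1+h^{1/3})+4C_Ne^{C_1\omega(z)}\big(\Delta^{-1}s_1+h^{N\vartheta}\big).$$
We have $e^{\delta|z|}\leq h^{-1/4}$ and $e^{C_1\omega(z)}\leq h^{-C_0C_1}$, so the terms which do not contain $s_1$ tend to zero with $h$. Since $\omega(z)\geq1$, we conclude that $s_1\geq\Delta e^{-C\omega(z)}$. \qed

\section{Appendix}

\subsection*{Domains}
Let $b$ be a symbol with bounded derivatives of all orders $\geq2$, and let $\chi\in C_0^\infty(\rr^{2n})$ equal $1$ near $0$. The gradient of $b$ is $\cO(\langle X\rangle)$ and that of $\chi(tX)$ is $\cO(\langle X\rangle^{-1})$, with all their derivatives, uniformly in $0<t\leq1$. By the Weyl calculus, $[b^w,\chi(t\,\cdot)^w]$ is uniformly bounded on $L^2$. It tends to zero on $\mathscr S(\rr^n)$ as $t\to0$, hence strongly. So $\mathscr S(\rr^n)$ is a core for the maximal realization of $b^w$, whose adjoint is the maximal realization of $\overline b{}^w$.

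\subsection*{Hamilton map and splitting}
Let $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$, and let $q(\cdot\,;\cdot)$ be the polarization of $q$. The Hamilton map is defined by $q(X;Y)=\sigma(X,FY)$. Its real and imaginary parts are skew-symmetric for $\sigma$, and $e^{tH_{\im q}}=e^{2t\im F}$.

Suppose that $\re q\geq0$ and that $q$ is partially elliptic. By \cite[Section~1.4.1 and Proposition~2.0.1]{HP1}, there are linear symplectic coordinates in which
$$q=q'(X')\pm\frac i2\sum_j\beta_j\big((x_j'')^2+(\xi_j'')^2\big),\qquad\beta_j>0,$$
where $\re q'\geq0$ and $\Sing(q')=\{0\}$. Either group of variables may be absent.

\subsection*{Normal form}
We apply the Bargmann transform in the variables $x''$. To $q'$ we apply \cite[Proposition~2.2]{V3}, which extends the elliptic case of \cite{HSV}. This gives a positive definite real quadratic form $\Phi(y)=\Phi'(y')+|y''|^2/2$ on $\cc^n$, and a unitary FBI transform from $L^2(\rr^n)$ onto the space $H_\Phi$ of entire functions in $L^2(\cc^n,e^{-2\Phi})$, with the following properties.
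\begin{itemize}
\item The operators $x_j$ and $D_{x_j}$ become linear combinations of the $y_l$ and $\partial_{y_l}$.
\item The operator $q^w$ becomes $My\cdot\partial_y+\frac12\operatorname{tr}M$, with $M=M'\oplus M''$. The matrix $iM'$ is in Jordan form with blocks of size at most $\ell+1$, the eigenvalues of $M'$ have positive real parts, and $M''=\pm i\operatorname{diag}(\beta_j)$.
\item The number $2My\cdot\partial_y\Phi(y)$ is the value of $q$ at a real point. Hence $\partial_t\Phi(e^{-tM}y)\leq0$ for real $t$.
\end{itemize}
Finally, by \cite[Theorem~1.2.2]{HP1}, the spectrum of $q^w$ consists of the eigenvalues $\sum_j(\alpha_j+\frac12)M_{jj}$, $\alpha\in\nn^n$.

\end{document}
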